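\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uhp}{\mathscr{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Andrews--Beck $NT$ functions by partial fractions]{Transformation properties of Andrews--Beck $NT$ functions by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck's statistic $NT(r,m,n)$ is the total number of parts in the partitions of $n$ whose rank is $r$ modulo $m$. Chen and Zhu showed that, for a prime $p\geq5$, each component of the $p$-dissection of $NT(s,p,n)-NT(p-s,p,n)$ becomes a modular function on $\Gamma_1(p)$ after explicit mock modular terms are removed and an explicit product is multiplied in. Their proof uses nonholomorphic completions of Appell--Lerch series. We give a short proof from one partial fraction expansion and the Weierstrass $\sigma$-function. It also proves their theorem on the crank statistic $M_\omega$, applies to all moduli coprime to $6$, and gives the modular part in closed form.
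\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main results}
Let $p(n)$ be the number of partitions of $n$. Ramanujan's congruences for $p(n)$ modulo $5$, $7$ and $11$ are explained by two statistics. Dyson's \emph{rank} \cite{Dy} is the largest part minus the number of parts, and Atkin and Swinnerton-Dyer \cite{ASD} proved that it accounts for the first two congruences. The \emph{crank} of Andrews and Garvan \cite{AG,Ga88} accounts for all three. For a partition with $\omega$ ones, it is the largest part if $\omega=0$, and otherwise the number of parts exceeding $\omega$, minus $\omega$.

The two generating functions are \cite[Section 7]{Ga88}
\begin{equation}\label{gf}
\mathcal R_\ell(z):=\frac{1-z}{(q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(\ell n+1)/2}}{1-zq^n}=\mathcal R_\ell(1/z),\qquad \ell\in\{1,3\}.
\end{equation}
More precisely,
\[
\mathcal R_3(z)=\sum_{m,n}N(m,n)z^mq^n,\qquad
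\mathcal R_1(z)=\sum_{m,n}M(m,n)z^mq^n=\frac{(q)_\infty}{(zq,q/z;q)_\infty},
\]
where $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and with crank $m$. As usual, the values for $n\leq1$ are defined by these series. Let $N(a,p,n)$ and $M(a,p,n)$ be the sums of these numbers over $m\equiv a\pmod p$, and put
\[
D(a,p):=\sum_{n\geq0}\Big(N(a,p,n)-\frac{p(n)}p\Big)q^n,\qquad
D_C(a,p):=\sum_{n\geq0}\Big(M(a,p,n)-\frac{p(n)}p\Big)q^n.
\]
Hickerson and Mortenson \cite{HM} split $D(a,p)$ into Appell--Lerch series and theta functions. Garvan \cite{Ga19} studied the dissections of the rank function on $\Gamma_1(p)$.

Beck proposed weighted versions of these counts; see Andrews \cite{An}. The number $NT(a,p,n)$ is the total number of parts in the partitions of $n$ with rank $\equiv a\pmod p$. The number $M_\omega(a,p,n)$ is the total number of ones in the partitions of $n$ with crank $\equiv a\pmod p$. Identities for these statistics were found one modulus at a time, for example in \cite{Mao22,JLX,CCY}, and Mao \cite{Mao24} connected them with mock modular forms.

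Chen and Zhu \cite{CZ} then treated all primes $p\geq5$. Their mock modular terms are as follows. For $0<v<p$ let
\begin{multline}\label{Lv}
L_p(v)=L_p(v;q):=l_p(v;q)\\
+\frac{(-1)^v}{(q^p;q^p)_\infty}\sum_{n\in\Z}(-1)^nq^{3pn(n+1)/2}
\left(\frac{p}{(1-q^{pn+v})^2}+\frac{p/2-3v}{1-q^{pn+v}}\right).
\end{multline}
Here $l_p(v;q)$ is $(-1)^v\frac{p-6v}2q^{-v}$ for $v<p/6$, is $(-1)^v\frac{5p-6v}2q^{v-p}$ for $v>5p/6$, and is $0$ otherwise. Let also
\begin{equation}\label{L0}
L_p(0)=L_p(0;q):=\frac{p}{(q^p;q^p)_\infty}\Bigg(\sum_{n\neq0}\frac{(-1)^nq^{3pn(n+1)/2}}{(1-q^{pn})^2}
+3\sum_{n\geq1}\frac{nq^{pn}}{1-q^{pn}}-\frac1{12}\Bigg).
\end{equation}
Their main theorem \cite[Theorem 3.6]{CZ} writes each component of the $p$-dissection of
\[
\sum_{n\geq0}\big(NT(s,p,n)-NT(p-s,p,n)\big)q^n-\sum_{r=1}^{p-1}\frac{p-2r}{2p}D(r-s,p)
\]
as at most one term $\pm q^cL_p(v)$ plus a remainder. It asserts that the remainder, times an explicit product, is a modular function on $\Gamma_1(p)$. The companion result for $M_\omega$ is \cite[Theorem 3.7]{CZ}.

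We give a simpler proof of both results (Theorems \ref{mainN} and \ref{mainM} below). The proof computes the remainders, in \eqref{closedN} and \eqref{closedM}, and their modularity is read off from these formulas.

\subsection{Appell--Lerch series of levels $1$ and $3$}
The proof in \cite{CZ} passes to Zwegers' real analytic completions and checks that the nonholomorphic parts cancel. It then needs expansions of the completions at every cusp, a theory of their holomorphic parts, double coset operators, and the multiplier systems of the Dedekind and generalized Dedekind eta functions. We use none of these tools, and no result of \cite{CZ} or \cite{Mao24}.

Our proof has three steps.
\begin{itemize}
\item The series above is the coefficient of $u$ in a difference of two Lambert series $B_\mu(u)$ with simple poles, divided by $(q)_\infty$ (Lemma \ref{lem:reduce}).
\item We split the summation index of $B_\mu(u)$ modulo $p$ and pair the classes. Each pair is a theta quotient plus a multiple of one fixed Appell--Lerch series. For the rank, the multipliers add up to an expression containing $(q)_\infty$, which cancels the denominator and leaves $L_p(v)$ (Proposition \ref{prop:key}).
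\item The theta quotients are quotients of $\sigma$-functions, so their Laurent coefficients are modular on $\Gamma(p)$. Dissecting leads from $\Gamma(p)$ to $\Gamma_1(p)$ (Section \ref{sec:mod}).
\end{itemize}

The second step is the method that Atkin and Swinnerton-Dyer \cite{ASD} used for rank differences, with one variable left free. Atkin and Garvan \cite{AtG} differentiated the same identity to obtain the rank--crank PDE. The closest earlier work on Beck's statistics is that of Mao \cite{Mao22} for $p=5,7$ and of Chen, Chen and Yin \cite{CCY} for $M_\omega$ with $p=11$, where Lambert series with double poles are dissected for the given prime. What makes the argument here short and uniform in $p$ is that the coefficient of $u$ is taken last, after the sum over the classes has been written in terms of $\sigma$. Other sources are credited where they are used.

\subsection{Organization of the paper and notations}
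Section \ref{sec:mod} contains the partial fraction expansion and the modular facts. In Section \ref{sec:gen} we apply them to the generating functions and prove the main theorems. Section \ref{sec:ex} compares the formulas for $p=5$ with the tables in \cite{CZ}.

Throughout, $p\geq5$ is an integer coprime to $6$, not necessarily prime, and $\ell\in\{1,3\}$. For $0<|q|<1$ we write $(a;q)_n=\prod_{0\leq j<n}(1-aq^j)$, $(a,b;q)_\infty=(a;q)_\infty(b;q)_\infty$ and $(q)_\infty=(q;q)_\infty$. We set
\[
s_p:=\frac{p^2-1}{24},\qquad Q:=q^{p^2},\qquad E_2(q):=1-24\sum_{n\geq1}\frac{nq^n}{1-q^n},\qquad \varepsilon:=\frac{p^2}{24}E_2(Q).
\]
The character $\chi_{12}(n)$ is $1$ for $n\equiv\pm1\pmod{12}$, is $-1$ for $n\equiv\pm5\pmod{12}$, and is $0$ otherwise. Thus $\chi_{12}(n+6)=-\chi_{12}(n)$. The coefficient of $u^n$ in a Laurent series $f$ is $[u^n]f$, the Kronecker delta is $\delta_{a,b}$, and $\uhp$ is the upper half plane. Modular forms and functions have trivial multiplier system and may have poles at the cusps.

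\section{Modularity}\label{sec:mod}

\subsection{Appell--Lerch series}
Let
\[
\vartheta(x)=\vartheta(x;Q):=\frac{(x,Q/x;Q)_\infty}{(Q;Q)_\infty^2},\qquad
\Sigma_\ell(x,y):=\sum_{n\in\Z}\frac{(-1)^nQ^{\ell n(n+1)/2}y^{\ell n}}{1-xQ^n}.
\]
The zeros of $\vartheta$ are simple and form the set $Q^{\Z}$. Moreover
\begin{equation}\label{theta}
\vartheta(Qx)=\vartheta(1/x)=-\vartheta(x)/x,\qquad \vartheta(x)\sim1-x\quad(x\to1).
\end{equation}
For $\ell=3$ the next lemma is \cite[(5.1)]{ASD}. The proof by partial fractions follows Chan \cite{Chan}.

\begin{lemma}\label{lem:pf}
Suppose that $y\neq0$ and $y^2\notin Q^{\Z}$, and put
\[
F_\ell(x,y):=\frac{\vartheta(y^2)}{\vartheta(xy)\vartheta(x/y)}\left(\frac{\vartheta(y)}{\vartheta(x)}\right)^{\ell-2}.
\]
Then
\[
y^\ell\Sigma_\ell(xy,y)+\Sigma_\ell(x/y,1/y)=F_\ell(x,y)+\delta_{\ell,3}\,y\frac{\vartheta(y^2)}{\vartheta(y)}\Sigma_3(x,1).
\]
Also $\Sigma_1(x,1)=1/\vartheta(x)$.
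\end{lemma}

\begin{proof}
The poles of $F(x)=F_\ell(x,y)$ are simple and lie in the three disjoint sets $x_0Q^{\Z}$ with $x_0=1/y,\ y,\ 1$. By \eqref{theta}, the limit $c$ of $(1-x/x_0)F(x)$ as $x\to x_0$ is, respectively,
\[
y^\ell,\qquad 1,\qquad -\delta_{\ell,3}\,y\,\vartheta(y^2)/\vartheta(y).
\]
Again by \eqref{theta}, $F(Qx)=-x^\ell F(x)$, and hence
\[
F(Q^{-n}x)=(-1)^nQ^{\ell n(n+1)/2}x^{-\ell n}F(x)\qquad(n\in\Z).
\]
So the principal part of $F$ at $x_0Q^{-n}$ is the $n$th term of $c\,\Sigma_\ell(x/x_0,1/x_0)$. If the circle $|w|=\rho$ avoids the poles, the same relation shows that $F(w)\to0$ uniformly on $|w|=\rho|Q|^{\pm n}$ as $n\to\infty$. Integrating $F(w)/(w-x)$ around the annulus between these two circles shows that $F$ is the sum of its principal parts. This is the first identity. The same argument for $F=1/\vartheta$, with $\ell=x_0=c=1$, gives the second.
\end{proof}

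We shall also use the quintuple product identity \cite[Lemma 5]{ASD} in the form
\begin{equation}\label{quint}
(Q;Q)_\infty\frac{\vartheta(y^2)}{\vartheta(y)}=\sum_{n\in\Z}(-1)^nQ^{n(3n+1)/2}\big(y^{3n+1}+y^{-3n}\big),
\end{equation}
and Euler's pentagonal number theorem in the form
\begin{equation}\label{euler}
\sum_{n\in\Z}(-1)^nq^{3n^2/2+\mu n}=\chi_{12}(2\mu)\,q^{(1-4\mu^2)/24}(q)_\infty\qquad(\mu\in\tfrac12+\Z).
\end{equation}
The usual statement is the case $\mu=\pm\frac12$. For $\mu=\frac32$ the terms $n$ and $-1-n$ cancel. The other cases follow because $\mu\mapsto\mu+3$ multiplies both sides by $-q^{-\mu-3/2}$.

\subsection{Klein forms}
For $\kappa\in\Z$ let $\M_\kappa$ be the space of holomorphic functions $f(q)$ on $0<|q|<1$ such that $f(e^{2\pi i\tau/p})$ is a modular form of weight $\kappa$ on $\Gamma(p)$. Clearly $\M_\kappa\M_{\kappa'}\subseteq\M_{\kappa+\kappa'}$, and $1/f\in\M_{-\kappa}$ if $f\in\M_\kappa$ has no zeros.

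For $j\in\Z$ put
\[
K_j(u):=(-1)^jq^{j(j-p)/2}e^{(j-p/2)u-\varepsilon u^2}\vartheta(e^{pu}q^{pj}),\qquad \kk_j:=K_j(0).
\]
By \eqref{theta}, $K_{j+p}=K_j$. The leading Taylor coefficient of $K_j$ is $\kk_j$ if $p\nmid j$ and $-p$ if $p\mid j$. In both cases it has no zeros in $0<|q|<1$. The $\kk_j$ are Klein forms, and the next proof is the standard one for them \cite[Chapter 2]{KL}, with the variable $u$ retained.

\begin{lemma}\label{lem:klein}
For all $j\in\Z$ and $n\geq0$ we have $[u^n]K_j\in\M_{n-1}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the Weierstrass function of a lattice $\Lambda$, and let $\eta$ be its quasi-period map, extended $\R$-linearly to $\mathbb C$. The function
\[
S(z,w;\Lambda):=-2\pi i\,e^{-\eta(w)(z+w/2)}\sigma(z+w)
\]
is homogeneous of degree $1$ in $(z,w,\Lambda)$. For $\Lambda=\Z\xi+\Z$ with $\xi\in\uhp$, put $h=\frac{\pi^2}3E_2(e^{2\pi i\xi})$. We recall three classical formulas \cite[Chapter 18]{La}:
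\begin{align*}
\eta(w)&=hw-2\pi ir_1 &&(w=r_1\xi+r_2,\ r_1,r_2\in\R),\\
-2\pi i\,\sigma(z)&=e^{hz^2/2-\pi iz}\,\vartheta(e^{2\pi iz};e^{2\pi i\xi}),\\
\sigma(z+\lambda)&=(-1)^{m_1m_2+m_1+m_2}e^{\eta(\lambda)(z+\lambda/2)}\sigma(z)&&(\lambda=m_1\xi+m_2\in\Lambda).
\end{align*}
In terms of $S$ they give
\begin{align}
S(z,w;\Lambda)&=e^{hz^2/2+\pi ir_1(2z+w)-\pi i(z+w)}\,\vartheta(e^{2\pi i(z+w)};e^{2\pi i\xi}),\label{Sprod}\\
S(z,w+\lambda;\Lambda)&=(-1)^{m_1m_2+m_1+m_2}e^{\pi i(r_1m_2-r_2m_1)}S(z,w;\Lambda).\label{Sshift}
\end{align}

Let $q=e^{2\pi i\tau/p}$ and $f(z;\tau):=S(z,j\tau;\Z p\tau+\Z)$. By \eqref{Sprod},
\[
K_j(u)=(-1)^jf\Big(\frac{pu}{2\pi i};\tau\Big).
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$, homogeneity gives
\begin{equation}\label{hom}
(c\tau+d)\,f\Big(\frac z{c\tau+d};\gamma\tau\Big)=S\big(z,\,j(a\tau+b);\ \Z p(a\tau+b)+\Z(c\tau+d)\big).
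\end{equation}
If $\gamma\in\Gamma(p)$, the lattice on the right is $\Z p\tau+\Z$. Apply \eqref{Sshift} with $\xi=p\tau$, $(r_1,r_2)=(j/p,0)$ and $(m_1,m_2)=(j(a-1)/p,\,jb)$. Since $p$ is odd and $a,b$ are not both even,
\[
m_1m_2+m_1+m_2+j^2b/p\equiv j(a-1)(b+1)\equiv0\pmod2.
\]
So the right side of \eqref{hom} is $f(z;\tau)$. Hence $[z^n]f$, which is holomorphic on $\uhp$, transforms with weight $n-1$ under $\Gamma(p)$.

For arbitrary $\gamma$, the lattice in \eqref{hom} is $\Z(a'\tau+b')+\Z d'$ with integers $a',d'>0$ and $b'$. Rescale by $1/d'$ and apply \eqref{Sprod} with $\xi=(a'\tau+b')/d'$; here $r_1$ and $r_2$ do not depend on $\tau$. This shows that \eqref{hom} is $O(e^{C\IM\tau})$ for some $C$ as $\IM\tau\to\infty$, uniformly for $|z|\leq1$. By Cauchy's estimate, $[z^n]f$ is meromorphic at every cusp.
\end{proof}

For $v\in\Z$ define
\begin{equation}\label{W}
\Phi_{\ell,v}(u):=\frac{\delta_{\ell,1}}{K_v(u)}+\sum_{a=1}^{(p-1)/2}\frac{\kk_{2a}}{K_{v+a}(u)K_{v-a}(u)}\left(\frac{\kk_a}{K_v(u)}\right)^{\ell-2},
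\qquad W_\ell(v):=[u]\,\Phi_{\ell,v}.
\end{equation}

\begin{cor}\label{cor:W}
We have $W_\ell(v)\in\M_2$.
\end{cor}

\begin{proof}
Say that $\sum_nf_nu^n$ has weight $\kappa$ if $f_n\in\M_{\kappa+n}$ for all $n$. Weights add under multiplication. By Lemma \ref{lem:klein}, each $K_j$ and $\kk_j$ in \eqref{W} has weight $-1$. Its leading coefficient has no zeros, so its reciprocal has weight $1$. Thus $\Phi_{\ell,v}$ has weight $1$.
\end{proof}

\subsection{Dissections}
For $1\leq a\leq(p-1)/2$ put $y_a=q^{pa}$. Then \eqref{quint}, with $j=pn\pm a$, gives
\begin{equation}\label{ratio}
\frac{\kk_{2a}}{\kk_a}=(-1)^aq^{a(3a-p)/2}\frac{\vartheta(y_a^2)}{\vartheta(y_a)}
=\frac1{(Q;Q)_\infty}\sum_{j\equiv\pm a\ (\mathrm{mod}\ p)}(-1)^jq^{j(3j+p)/2}.
\end{equation}
The corresponding sum over $j\equiv0$ is $(Q;Q)_\infty$. Adding all the classes and using \eqref{euler} with $\mu=p/2$, we recover the dissection of Euler's product \cite[Lemma 6]{ASD}:
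\begin{equation}\label{Pi}
\Pi:=1+\sum_{a=1}^{(p-1)/2}\frac{\kk_{2a}}{\kk_a}=\chi_{12}(p)\,q^{-s_p}\frac{(q)_\infty}{(Q;Q)_\infty}.
\end{equation}
The sum lies in $\M_0$ and the product has no zeros. Therefore $1/\Pi\in\M_0$.

The product that appears in the theorems of Chen and Zhu is
\begin{equation}\label{P}
P_k(q):=\frac{(q,q^{p-1};q^p)_\infty^2}{q\,(q^p;q^p)_\infty^3}\,G_p(q)^{k+s_p+1},\qquad
G_p(q):=\frac{(q^{(p-1)/2},q^{(p+1)/2};q^p)_\infty}{(q^{(p-3)/2},q^{(p+3)/2};q^p)_\infty}.
\end{equation}

\begin{prop}\label{prop:diss}
Let $W\in\M_2$, and define Laurent series $f_k$ by
\[
\frac W{(q)_\infty}=\sum_{k=0}^{p-1}q^kf_k(q^p).
\]
Then $P_k(q)f_k(q)$, with $q=e^{2\pi i\tau}$, is a modular function on $\Gamma_1(p)$ and is holomorphic on $\uhp$.
\end{prop}

\begin{proof}
The matrix $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ normalizes $\Gamma(p)$, so $\M_2$ is stable under $q\mapsto e^{2\pi i/p}q$. It is therefore stable under extracting the terms whose exponents lie in one class modulo $p$. By \eqref{Pi},
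\[
q^{s_p}(Q;Q)_\infty\frac W{(q)_\infty}=\chi_{12}(p)\frac W\Pi\in\M_2,
\]
and so $g_k:=q^{k+s_p}(Q;Q)_\infty f_k(q^p)\in\M_2$. By the definition of $\kk_j$,
\[
\kk_1^2=q^{1-p}\frac{(q^p,q^{p^2-p};Q)_\infty^2}{(Q;Q)_\infty^4},\qquad
-\frac{\kk_{(p-1)/2}}{\kk_{(p-3)/2}}=q^{-1}G_p(q^p).
\]
Hence
\[
P_k(q^p)f_k(q^p)=\kk_1^2\left(-\frac{\kk_{(p-1)/2}}{\kk_{(p-3)/2}}\right)^{k+s_p+1}g_k\in\M_0.
\]
This says that $(P_kf_k)(e^{2\pi i\tau})$ is a modular function on $\Gamma(p)$, holomorphic on $\uhp$. It is also invariant under $T$, and $T$ and $\Gamma(p)$ generate $\Gamma_1(p)$.
\end{proof}

\section{Generating functions}\label{sec:gen}

\subsection{Reduction to Lambert series}
Fix an integer $s$ with $0<s<p/2$. To treat rank and crank together, write
\begin{align*}
\Delta_3&:=\sum_{n\geq0}\big(NT(s,p,n)-NT(p-s,p,n)\big)q^n,& D_3(a)&:=D(a,p),\\
\Delta_1&:=\sum_{n\geq0}\big(M_\omega(s,p,n)-M_\omega(p-s,p,n)\big)q^n,& D_1(a)&:=D_C(a,p).
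\end{align*}
The conjugation argument in the next lemma can be found in \cite[Section 4]{Mao26}; see also Chern's relations for weighted rank and crank moments \cite{Ch}.

\begin{lemma}\label{lem:moment}
We have $\displaystyle\Delta_\ell=-\sum_{m\equiv s\ (\mathrm{mod}\ p)}m\,[z^m]\mathcal R_\ell(z)$.
\end{lemma}

\begin{proof}
Conjugation takes the partitions of rank $m$ bijectively to those of rank $-m$, and it adds $m$ to the number of parts. This proves the case $\ell=3$.

For $\ell=1$, count the partitions containing a one, with $y$ marking the number of ones and $z$ the crank. By the $q$-binomial theorem, their generating function is
\[
\sum_{j\geq1}\frac{(yq/z)^j}{(q^2;q)_{j-1}(zq^{j+1};q)_\infty}
=\frac{1-q}{(zq;q)_\infty}\left(\frac{(yq^2;q)_\infty}{(yq/z;q)_\infty}-1\right).
\]
Its derivative at $y=1$ is
\[
H(z)=\mathcal R_1(z)\sum_{n\geq1}\left(\frac{q^n/z}{1-q^n/z}-\frac{q^{n+1}}{1-q^{n+1}}\right).
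\]
Logarithmic differentiation of the product for $\mathcal R_1$ shows that $H(z)-H(1/z)=-z\mathcal R_1'(z)$. Now add the coefficients of $z^m$ for $m\equiv s$.
\end{proof}

For $\mu\in\frac12+\Z$ let
\[
B_\mu(u):=\sum_{n\in\Z}\frac{(-1)^nq^{\ell n^2/2+\mu n}\,e^{\mu u}}{1-e^{pu}q^{pn}}.
\]
Only the term $n=0$ is singular at $u=0$, so $B_\mu$ has a simple pole there with residue $-1/p$. The next lemma takes the place of \cite[Lemmas 2.1 and 2.2]{Mao24} and \cite[Lemma 3.1]{CZ}.

\begin{lemma}\label{lem:reduce}
We have
\[
\Delta_\ell-\sum_{r=1}^{p-1}\frac{p-2r}{2p}D_\ell(r-s)
=\frac1{(q)_\infty}\,[u]\Big(e^{\ell\varepsilon u^2}\big(B_{s-1/2}(u)-B_{s+1/2}(u)\big)\Big).
\]
\end{lemma}

\begin{proof}
For $0\leq m<p$ write
\[
b_m:=\frac{B_{m+1/2}(u)}{(q)_\infty}=-\frac1{p\,(q)_\infty\,u}+\beta_m+\gamma_mu+\cdots,
\]
and read the subscripts modulo $p$. With $z=e^u$, a finite geometric sum turns \eqref{gf} into
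\begin{equation}\label{Rb}
\mathcal R_\ell(z)=(e^{-u/2}-e^{u/2})\sum_{m=0}^{p-1}b_m.
\end{equation}
Each $b_m$ is $z^{m+1/2}$ times a function of $z^p$. So the terms of $\mathcal R_\ell(z)$ in which the exponent of $z$ is $\equiv m\pmod p$ add up to $e^{-u/2}b_m-e^{u/2}b_{m-1}$. Taking the coefficients of $u^0$ and $u^1$, and using Lemma \ref{lem:moment}, we get
\[
D_\ell(m)=\beta_m-\beta_{m-1},\qquad
\Delta_\ell=\gamma_{s-1}-\gamma_s+\tfrac12(\beta_{s-1}+\beta_s).
\]
The symmetry $\mathcal R_\ell(z)=\mathcal R_\ell(1/z)$ gives $D_\ell(-m)=D_\ell(m)$. It also shows that the sum in \eqref{Rb} is odd in $u$, so that $\sum_m\beta_m=0$. Summing by parts,
\begin{align*}
\sum_{r=1}^{p-1}\frac{p-2r}{2p}D_\ell(r-s)&=\sum_{r=1}^{p-1}\frac{p-2r}{2p}(\beta_{s-r}-\beta_{s-r-1})\\
&=\frac{\beta_{s-1}+\beta_s}2-\frac1p\sum_{m=0}^{p-1}\beta_m=\frac{\beta_{s-1}+\beta_s}2.
\end{align*}
The left side of the lemma is therefore $\gamma_{s-1}-\gamma_s=[u](b_{s-1}-b_s)$. Since $b_{s-1}-b_s$ is regular at $u=0$, the factor $e^{\ell\varepsilon u^2}$ does not change this coefficient.
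\end{proof}

\subsection{The mock modular part}

\begin{prop}\label{prop:key}
Let $0\leq m\leq(p-1)/2$, and let $v$ be the integer with $0\leq v<p$ and $2m+2\ell v+1\equiv0\pmod p$. Then
\[
[u]\big(e^{\ell\varepsilon u^2}B_{m+1/2}(u)\big)=W_\ell(v)+\delta_{\ell,3}\,A\,L_p(v;q^p),
\]
where $A:=\chi_{12}(p)\,q^{3v(p-v)/2-s_p}(q)_\infty$.
\end{prop}

\begin{proof}
Put $\mu=m+\frac12$, $\nu=\ell(p/2-v)$ and $x=e^{pu}q^{pv}$. Then $\mu-\nu\in p\Z$.

\emph{Step 1: dissect $B_\nu$.} Write the summation index as $n=v+a+pj$ with $|a|<p/2$. Then
\[
\frac{\ell n^2}2+\nu n=\frac\ell2\big(v(p-v)+a(a+p)+2apj+p^2j(j+1)\big).
\]
Summing over $j$ and pairing $a$ with $-a$ gives
\begin{multline*}
B_\nu(u)=(-1)^vq^{\ell v(p-v)/2}e^{\nu u}\bigg(\Sigma_\ell(x,1)\\
+\sum_{a=1}^{(p-1)/2}(-1)^aq^{\ell a(a-p)/2}\Big(y_a^\ell\Sigma_\ell(xy_a,y_a)+\Sigma_\ell(x/y_a,1/y_a)\Big)\bigg).
\end{multline*}
Multiply by $e^{\ell\varepsilon u^2}$ and apply Lemma \ref{lem:pf}. By the definition of $K_j$,
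\[
(-1)^{v+a}q^{\ell(v(p-v)+a(a-p))/2}e^{\nu u+\ell\varepsilon u^2}F_\ell(x,y_a)
=\frac{\kk_{2a}}{K_{v+a}K_{v-a}}\left(\frac{\kk_a}{K_v}\right)^{\ell-2}.
\]
If $\ell=1$, the term $\Sigma_1(x,1)=1/\vartheta(x)$ contributes $1/K_v$, so $e^{\varepsilon u^2}B_\nu=\Phi_{1,v}$. In this case $v=(p-1)/2-m$ and $\nu=\mu$, and the proof is complete.

From now on let $\ell=3$. By \eqref{ratio}, the multipliers of $\Sigma_3(x,1)$ inside the large parentheses add up to $\Pi$. Hence \eqref{Pi} gives
\begin{equation}\label{key}
e^{3\varepsilon u^2}B_\nu(u)=\Phi_{3,v}(u)+A\,\frac{(-1)^v}{(Q;Q)_\infty}\,e^{\nu u+3\varepsilon u^2}\,\Sigma_3(x,1).
\end{equation}

\emph{Step 2: pass from $\nu$ to $\mu$.} By \eqref{euler}, for $\lambda\in\frac12+\Z$,
\[
B_\lambda(u)-B_{\lambda+p}(u)=\chi_{12}(2\lambda)\,q^{(1-4\lambda^2)/24}(q)_\infty\,e^{\lambda u}.
\]
Since $0<\mu\leq p/2$ and $-3p/2<\nu\leq3p/2$, we have $\mu\in\{\nu-p,\nu,\nu+p\}$. If $\mu=\nu$ or $\mu=\nu+p$, then $p/3\leq v<5p/6$, so $l_p(v;q^p)=0$. Also $B_\mu=B_\nu$ in these cases, because $3\mid2\nu$. If $\mu=\nu-p=p/2-3v$, then $v<p/6$ and
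\begin{equation}\label{shift}
B_\mu(u)-B_\nu(u)=A\,(-1)^vq^{-pv}e^{(p/2-3v)u}.
\end{equation}
So in all cases $[u]\big(e^{3\varepsilon u^2}(B_\mu-B_\nu)\big)$ equals $A\,l_p(v;q^p)$ if $v>0$, and $Ap/2$ if $v=0$.

\emph{Step 3: take the coefficient of $u$ in \eqref{key}.} For $X=q^{pv}Q^n\neq1$,
\[
[u]\,\frac{e^{\nu u+3\varepsilon u^2}}{1-Xe^{pu}}=\frac p{(1-X)^2}+\frac{p/2-3v}{1-X}.
\]
Together with Step 2 and \eqref{Lv}, this proves the proposition for $v>0$.

For $v=0$, the term $n=0$ gives instead
\[
[u]\,\frac{e^{3pu/2+3\varepsilon u^2}}{1-e^{pu}}=-p\left(\frac{11}{24}+\frac{E_2(Q)}8\right).
\]
Pairing $n$ with $-n$, we also have
\[
\sum_{n\neq0}\frac{(-1)^nQ^{3n(n+1)/2}}{1-Q^n}=-\sum_{n\geq1}(-1)^nQ^{n(3n-1)/2}(1+Q^n)=1-(Q;Q)_\infty.
\]
Thus $[u]\big(e^{3\varepsilon u^2}B_\mu\big)-W_3(0)$ equals
\[
\frac{Ap}2+\frac{Ap}{(Q;Q)_\infty}\Bigg(\sum_{n\neq0}\frac{(-1)^nQ^{3n(n+1)/2}}{(1-Q^n)^2}
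+\frac{1-(Q;Q)_\infty}2-\frac{11}{24}-\frac{E_2(Q)}8\Bigg).
\]
By \eqref{L0} this is $A\,L_p(0;q^p)$, since $\frac12-\frac{11}{24}-\frac18=-\frac1{12}$.
\end{proof}

\subsection{The main theorems}
For $0\leq k<p$, let $D(a,p,k)$ be the series whose coefficient of $q^n$ is the coefficient of $q^{pn+k}$ in $D(a,p)$. Define $D_C(a,p,k)$ in the same way from $D_C(a,p)$. For prime $p$, the next two theorems are Theorems 3.6 and 3.7 of \cite{CZ}, with the formulas \eqref{closedN} and \eqref{closedM} added.

\begin{theorem}\label{mainN}
Let $p\geq5$ be coprime to $6$, and let $0<s<p/2$ and $0\leq k<p$. For $m\in\Z$ determine $v_m$ by $0\leq v_m<p$ and $2m+6v_m+1\equiv0\pmod p$, and put
\[
c(k,v):=\frac{3v(p-v)}{2p}-\frac{k+s_p}p.
\]
Define $N_p(s,k)=N_p(s,k;q)$ by
\begin{multline*}
\sum_{n\geq0}\big(NT(s,p,pn+k)-NT(p-s,p,pn+k)\big)q^n\\
=\sum_{r=1}^{p-1}\frac{p-2r}{2p}D(r-s,p,k)+d_p(s,k)+N_p(s,k),
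\end{multline*}
where
\[
d_p(s,k):=\begin{cases}
\chi_{12}(p)\,q^{c(k,v_{s-1})}L_p(v_{s-1})&\text{if }6k+s^2-s\equiv0\pmod p,\\
-\chi_{12}(p)\,q^{c(k,v_s)}L_p(v_s)&\text{if }6k+s^2+s\equiv0\pmod p,\\
0&\text{otherwise.}
\end{cases}
\]
Then, with $G_p$ as in \eqref{P} and $q=e^{2\pi i\tau}$,
\[
\frac{(q,q^{p-1};q^p)_\infty^2}{q\,(q^p;q^p)_\infty^3}\,G_p^{k+s_p+1}N_p(s,k)
\]
is a modular function on $\Gamma_1(p)$ with trivial multiplier system, holomorphic on $\uhp$. Moreover,
\begin{equation}\label{closedN}
\sum_{k=0}^{p-1}q^kN_p(s,k;q^p)=\frac{W_3(v_{s-1})-W_3(v_s)}{(q)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Put $e_m=3v_m(p-v_m)/2-s_p$, so that $e_m=k+p\,c(k,v_m)$. Lemma \ref{lem:reduce} and Proposition \ref{prop:key}, with $m=s-1$ and $m=s$, give
\begin{multline*}
\Delta_3=\sum_{r=1}^{p-1}\frac{p-2r}{2p}D(r-s,p)
+\chi_{12}(p)\Big(q^{e_{s-1}}L_p(v_{s-1};q^p)-q^{e_s}L_p(v_s;q^p)\Big)\\
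+\frac{W_3(v_{s-1})-W_3(v_s)}{(q)_\infty}.
\end{multline*}
Modulo $p$ we have $24e_m\equiv1-36v_m^2\equiv-4m(m+1)$. So $e_m\equiv k$ if and only if $6k+m(m+1)\equiv0$. For $m=s-1$ and $m=s$ these are the two conditions in the definition of $d_p(s,k)$, and they exclude each other because $p\nmid2s$. Thus the $k$th component of the $p$-dissection of the middle term is $d_p(s,k)$, which proves \eqref{closedN}. The modularity now follows from Corollary \ref{cor:W} and Proposition \ref{prop:diss}.
\end{proof}

\begin{theorem}\label{mainM}
With $p,s,k$ as in Theorem \ref{mainN}, define $M_p(s,k)=M_p(s,k;q)$ by
\begin{multline*}
\sum_{n\geq0}\big(M_\omega(s,p,pn+k)-M_\omega(p-s,p,pn+k)\big)q^n\\
=\sum_{r=1}^{p-1}\frac{p-2r}{2p}D_C(r-s,p,k)+M_p(s,k).
\end{multline*}
Then
\[
\frac{(q,q^{p-1};q^p)_\infty^2}{q\,(q^p;q^p)_\infty^3}\,G_p^{k+s_p+1}M_p(s,k)
\]
is a modular function on $\Gamma_1(p)$ with trivial multiplier system, holomorphic on $\uhp$. Moreover,
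\begin{equation}\label{closedM}
\sum_{k=0}^{p-1}q^kM_p(s,k;q^p)=\frac{W_1\big(\frac{p+1}2-s\big)-W_1\big(\frac{p-1}2-s\big)}{(q)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lem:reduce} and Proposition \ref{prop:key} with $\ell=1$ give \eqref{closedM}. Apply Corollary \ref{cor:W} and Proposition \ref{prop:diss}.
\end{proof}

\section{An example}\label{sec:ex}

The following check is not part of the proof. Let $p=5$, so that $v_0=4$, $v_1=2$ and $v_2=0$. Each sum in \eqref{W} has two terms, and the leading factors of the products give
\begin{gather*}
W_3(4)=-\tfrac{49}{60}-\tfrac12q^2+O(q^5),\qquad
W_3(2)=-\tfrac{31}{60}-\tfrac32q^3+O(q^5),\\
W_3(0)=-\tfrac5{12}q^{-1}+\tfrac5{12}q+O(q^4).
\end{gather*}
By \eqref{closedN},
\begin{align*}
\sum_{k=0}^4q^kN_5(1,k;q^5)&=-\tfrac3{10}-\tfrac3{10}q-\tfrac{11}{10}q^2+\tfrac1{10}q^3-q^4+O(q^5),\\
\sum_{k=0}^4q^kN_5(2,k;q^5)&=\tfrac5{12}q^{-1}-\tfrac1{10}-\tfrac1{10}q-\tfrac15q^2-\tfrac95q^3+O(q^4).
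\end{align*}
These ten coefficients agree with the leading terms of the ten expressions for $N_5(s,k)$ that Chen and Zhu obtained from the valence formula in \cite[Appendix A]{CZ}.

\end{document}
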